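\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bvec}[1]{\boldsymbol{#1}}
\newcommand{\Dom}[1]{\mathcal{D}(#1)}
\newcommand{\Bound}{{\partial\Omega}}

\title[Self-adjointness of planar Dirac operators]
{Self-adjointness of planar Dirac operators\\ by unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benguria, Fournais, Stockmeyer and
Van Den Bosch on the self-adjointness in $H^1$ of Dirac operators on planar
$C^2$-domains. The two components of a spinor are joined into one function on
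the whole plane, whose regularity follows from Plancherel's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with $C^2$-boundary, and let
$\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The massless Dirac
operator is given by
\[
T=-i\,\bvec\sigma\cdot\nabla
=-i\begin{pmatrix}0&\partial_x-i\partial_y\\
\partial_x+i\partial_y&0\end{pmatrix}.
\]
Write $\bvec n$ for the outer unit normal and $\bvec t$ for the unit tangent
to $\Bound$. The corresponding complex numbers are called $n$ and $t$, and the
orientation is fixed by $t=in$. A real function $\eta$ on $\Bound$ determines
the matrix
\[
A_\eta=\cos\eta\;\bvec\sigma\cdot\bvec t+\sin\eta\;\sigma_3
=\begin{pmatrix}\sin\eta&\bar t\cos\eta\\ t\cos\eta&-\sin\eta\end{pmatrix}.
\]
We study the operator $D_\eta u=Tu$ in $L^2(\Omega,\C^2)$, with the dense
domain
\[
\Dom{D_\eta}=\{u\in H^1(\Omega,\C^2)\mid (1-A_\eta)\gamma u=0\},
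\]
where $\gamma u$ is the trace of $u$ on $\Bound$.

Such operators go back to the neutrino billiards of Berry and Mondragon
\cite{BM}, and they serve as models of graphene quantum dots \cite{AB}. The
choice $\eta=0$ gives the infinite mass condition, while $\cos\eta=0$ gives the
zigzag conditions.

When $\cos\eta\neq0$, each row of the system $(1-A_\eta)\gamma u=0$ is
equivalent to
\begin{equation}\label{eq:bc}
\gamma u_2=Bt\,\gamma u_1,\qquad
B=\frac{1-\sin\eta}{\cos\eta}=\frac{\cos\eta}{1+\sin\eta}\in\R\setminus\{0\}.
\end{equation}
The symmetry of $D_\eta$ can be read off from this form of the boundary
condition. With scalar products antilinear in the first argument, Green's
formula gives, for $u,v\in\Dom{D_\eta}$,
\begin{equation}\label{eq:sym}
\begin{split}
\ip{u}{Tv}-\ip{Tu}{v}
&=-i\int_\Bound(\bar n\,\bar u_1v_2+n\,\bar u_2v_1)\\
&=-i\int_\Bound B\,(\bar nt+n\bar t)\,\bar u_1v_1=0 .
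\end{split}
\end{equation}

For smooth data, self-adjointness is part of the general theory of elliptic
boundary problems \cite{BLZ,BB,GUV}. The following version, with limited
regularity, is due to Benguria, Fournais, Stockmeyer and Van Den Bosch
\cite[Theorem~1.1]{BFSV}. Their argument uses a density theorem for the maximal
domain of $T$, traces in $H^{-1/2}$, commutator estimates for the Cauchy kernel
on the circle, and the boundary regularity of the Riemann map. Layer potentials
give related results for $C^2$-domains in $\R^3$ \cite{OV} and, with $H^{1/2}$
in place of $H^1$, for Lipschitz domains \cite{BKMP}. The proof in
Section~\ref{sec:sa} needs none of these tools, and it quotes no elliptic
regularity theorem.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded domain with $C^2$-boundary, and let
$\eta\in C^1(\Bound)$ be a real function such that $\cos\eta$ has no zeros.
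Then $D_\eta$, with domain $\Dom{D_\eta}$, is self-adjoint.
\end{theorem}

\begin{remark}
The closest earlier argument is that of Arrizabalaga, Le Treust and Raymond
\cite{ALR} for the MIT bag model in $\R^3$. As they do, we extend an element of
the adjoint domain across the boundary and find its equation by using reflected
test functions. They reflect the whole spinor along the normals, construct a
Lipschitz extension of the Dirac matrices, and then prove an a priori estimate
and a density statement for the extended system. That construction asks for more
than a $C^2$-boundary, for which the normal reflection is only $C^1$. We instead
reflect one component, in a fixed direction, and obtain a scalar equation. Its
coefficient jumps across the boundary, but this is harmless because we only take
difference quotients along the boundary. No density statement is needed.
\end{remark}

\begin{remark}
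The other ingredients also have precedents. Doubling a Cauchy--Riemann equation
is a form of Schwarz reflection; see for instance \cite{IS}. Rescaling the spinor
components to deal with a constant $B$ appears in \cite[Section~2]{PV} and
\cite{DP}. Lemma~\ref{lem:plane} combines Nirenberg's difference quotients
\cite{N} with the $L^2$-contraction argument familiar from the Beltrami equation
\cite[Chapter~V]{A}. No result of these works is assumed below.
\end{remark}

Because of \eqref{eq:sym}, what has to be proved is
$\Dom{D_\eta^*}\subset\Dom{D_\eta}$, and this is a local question. After
flattening a piece of the boundary, we keep a multiple of the first component on
the upper half-plane and flip the second component to the lower half-plane. We
call this \emph{unfolding}. The resulting function solves a perturbed
Cauchy--Riemann equation on all of $\R^2$. A single regularity lemma for that
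equation yields both the $H^1$-regularity of the spinor and its boundary
condition.

\section{Self-adjointness}\label{sec:sa}

Throughout this section the hypotheses of Theorem~\ref{thm:main} hold, and
$D=D_\eta$. In particular, the function $B$ in \eqref{eq:bc} is real, of class
$C^1$, and nowhere zero. We identify $(x,y)$ with $z=x+iy$ and set
$\R^2_+=\{y>0\}$. Norms and scalar products are those of $L^2(\R^2)$ unless a
subscript names another set.

We use two elementary facts about $H^1$. It is preserved, compatibly with traces,
by multiplication with bounded Lipschitz functions and by bi-Lipschitz
$C^1$ changes of variables. Moreover, a function in $H^1(\R^2)$ has the same
trace on $\{y=0\}$ from above and from below.

\subsection{Localization}

Fix $v\in\Dom{D^*}$ and a real cut-off function $\chi\in C_0^\infty(\R^2)$.
Suppose that $u\in C_0^1(\R^2,\C^2)$ and that $\chi u$ satisfies \eqref{eq:bc}
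on $\Bound$. Then $\chi u|_\Omega\in\Dom{D}$, and the product rule gives
\[
\ip{\chi v}{Tu}_\Omega
=\ip{D^*v}{\chi u}_\Omega+i\ip{v}{(\bvec\sigma\cdot\nabla\chi)u}_\Omega .
\]
Hence, for all such $u$,
\begin{equation}\label{eq:loc}
\abs{\ip{\chi v}{Tu}_\Omega}\le C\norm{u},
\end{equation}
where $C$ depends only on $v$ and $\chi$. This inequality is all that we shall
use about $v$.

\subsection{A Cauchy--Riemann equation on the plane}

In the next lemma, the coefficient $c$ need not be continuous in $y$.

\begin{lemma}\label{lem:plane}
Let $c:\R^2\to\C$ be measurable and assume that, for some constant $M$ and all
$x,y,h\in\R$,
\[
\abs{1-c(x,y)}\le\tfrac12,\qquad \abs{c(x+h,y)-c(x,y)}\le M\abs h .
\]
Set $L=\partial_x-i\bar c\,\partial_y$. If $w\in L^2(\R^2,\C)$ satisfies, for
some constant $C$,
\begin{equation}\label{eq:weak}
\abs{\ip{w}{L\varphi}}\le C\norm{\varphi}
\qquad\text{for all }\varphi\in C_0^\infty(\R^2,\C),
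\end{equation}
then $cw\in H^1(\R^2)$.
\end{lemma}

\begin{proof}
By the Riesz representation theorem, \eqref{eq:weak} says that the distribution
\[
f=\partial_xw+i\partial_y(cw)
\]
belongs to $L^2(\R^2)$. With $r=(1-c)w$ we have
$(\partial_x+i\partial_y)w=f+i\partial_yr$. The Fourier transform turns this into
$(i\xi_1-\xi_2)\widehat w=\widehat f-\xi_2\widehat r$, so that
\begin{equation}\label{eq:fourier}
\abs{\widehat w(\xi)}\le\abs{\xi}^{-1}\abs{\widehat f(\xi)}+\abs{\widehat r(\xi)}
\qquad\text{for almost every }\xi .
\end{equation}
For $h\ne0$ let $\delta_hw(x,y)=(w(x+h,y)-w(x,y))/h$. The operator $\delta_h$ has
the symbol $m_h(\xi)=(e^{ih\xi_1}-1)/h$, and $\abs{m_h(\xi)}\le\abs\xi$.
Multiplying \eqref{eq:fourier} by $\abs{m_h}$ and using Plancherel's theorem, we
get
\[
\norm{\delta_hw}\le\norm f+\norm{\delta_hr}.
\]
On the other hand, $\delta_hr=(1-c(x+h,y))\,\delta_hw-(\delta_hc)\,w$, whence
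\[
\norm{\delta_hr}\le\tfrac12\norm{\delta_hw}+M\norm w .
\]
All these norms are finite, since $w\in L^2$. It follows that
$\norm{\delta_hw}\le2\norm f+2M\norm w$, and then $\norm{\delta_hr}$ is also
bounded independently of $h$. As $m_h(\xi)\to i\xi_1$ for $h\to0$, Fatou's lemma
shows that $\partial_xw$ and $\partial_xr$ are in $L^2(\R^2)$. So are
$\partial_x(cw)=\partial_xw-\partial_xr$ and $i\partial_y(cw)=f-\partial_xw$.
\end{proof}

\subsection{Unfolding and the proof of Theorem~\ref{thm:main}}

We begin by choosing coordinates near a point $s\in\Bound$. With $\tau=t(s)$, the
unitary substitution
\[
u(z)\longmapsto
\begin{pmatrix}u_1(s+\tau z)\\ \bar\tau\,u_2(s+\tau z)\end{pmatrix}
\]
commutes with $T$. In \eqref{eq:bc} it replaces $t$ by $\bar\tau t$, which is the
tangent of the moved domain. We may therefore assume that $s=0$ and $t(0)=1$. In
an open neighbourhood $Q_s$ of this point, $\Omega$ is then given by $y>g(x)$,
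where $g$ is $C^2$ and $g(0)=g'(0)=0$. Along the graph we regard $B$ as a function
of $x$.

After shrinking $Q_s$, we may assume that $g\in C^2(\R)$ and $B\in C^1(\R)$, that
$\abs{g'}\le\frac12$, and that $g''$, $B$, $B'$ and $1/B$ are bounded. Indeed, it
suffices to replace $g'$ and $B$ by $g'\circ\rho$ and $B\circ\rho$, where
$\rho\in C_0^\infty(\R,\R)$ is uniformly small and $\rho(x)=x$ near $0$. Put
\[
a=1+ig',\qquad b=B\,\frac{a}{\abs a}.
\]
These functions of $x$ and their reciprocals are $C^1$, bounded and Lipschitz.
Since $t=a/\abs a$ on the graph, the boundary condition in $Q_s$ reads
$\gamma u_2=b\,\gamma u_1$. Since $B$ is real,
\begin{equation}\label{eq:ab}
a\bar b=\bar ab .
\end{equation}

\begin{lemma}\label{lem:boundary}
If $v\in\Dom{D^*}$ and $\chi\in C_0^\infty(Q_s)$ is real, then
$\chi v\in\Dom{D}$.
\end{lemma}

\begin{proof}
The shear $\Phi(x,y)=(x,y+g(x))$ is a bi-Lipschitz diffeomorphism of $\R^2$. It
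preserves area and maps $\R^2_+$ onto $\{y>g(x)\}$. For a $C^1$-spinor $u$ and
$U=u\circ\Phi$, the chain rule gives
\begin{equation}\label{eq:shear}
i\,(Tu)\circ\Phi=
\begin{pmatrix}(\partial_x-i\bar a\,\partial_y)U_2\\
(\partial_x+ia\,\partial_y)U_1\end{pmatrix}.
\end{equation}
Extend $\chi v$ by zero, let $V=(\chi v)\circ\Phi\in L^2(\R^2_+,\C^2)$, and define
\[
w(x,y)=\begin{cases}\bar b(x)\,V_1(x,y),&y>0,\\ V_2(x,-y),&y<0,\end{cases}
\qquad
c(x,y)=\begin{cases}a(x),&y\ge0,\\ \bar a(x),&y<0.\end{cases}
\]
Then $w\in L^2(\R^2)$, and $c$ satisfies the hypotheses of Lemma~\ref{lem:plane}
with $M=\sup\abs{g''}$.

To verify \eqref{eq:weak}, take any $\varphi\in C_0^\infty(\R^2,\C)$ and define
$u\in C_0^1(\R^2,\C^2)$ by
\[
(u\circ\Phi)(x,y)=\begin{pmatrix}\varphi(x,-y)\\ b(x)\,\varphi(x,y)\end{pmatrix}.
\]
Setting $y=0$ shows that $u_2=bu_1$ on the graph of $g$. Thus $\chi u$ satisfies
\eqref{eq:bc}, and \eqref{eq:loc} applies. By \eqref{eq:shear} and the definition
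of $L=\partial_x-i\bar c\,\partial_y$, we have for $y>0$
\[
i\,(Tu)(\Phi(x,y))=
\begin{pmatrix}b(x)\,(L\varphi)(x,y)+b'(x)\,\varphi(x,y)\\
(L\varphi)(x,-y)\end{pmatrix}.
\]
We take the scalar product with $V$ over $\R^2_+$ and change $y$ to $-y$ in the
contribution of the second component. The result is
\[
i\,\ip{\chi v}{Tu}_\Omega=\ip{w}{L\varphi}+\ip{V_1}{b'\varphi}_{\R^2_+}.
\]
Both $\norm u$ and $\norm{b'\varphi}$ are bounded by a constant times
$\norm\varphi$. Hence \eqref{eq:loc} implies \eqref{eq:weak}, and
Lemma~\ref{lem:plane} gives $cw\in H^1(\R^2)$.

Dividing by $\bar a$ and using \eqref{eq:ab}, we find that the function
\[
\frac{cw}{\bar a}=\begin{cases}b(x)\,V_1(x,y),&y>0,\\ V_2(x,-y),&y<0,\end{cases}
\]
belongs to $H^1(\R^2)$. As $1/b$ is bounded and Lipschitz, this shows that
$V\in H^1(\R^2_+,\C^2)$. The equality of the traces from above and from below says
that $V_2=bV_1$ on $\{y=0\}$. We now undo the shear and recall that $\chi$ has
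compact support in $Q_s$. It follows that $\chi v$ lies in $H^1(\Omega,\C^2)$ and
satisfies \eqref{eq:bc} on all of $\Bound$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v\in\Dom{D^*}$. The compact set $\overline\Omega$ is covered by $\Omega$ and
finitely many of the sets $Q_s$. Take a smooth partition of unity on
$\overline\Omega$ subordinate to this cover. It suffices to show that
$\chi v\in\Dom{D}$ for each member $\chi$ of the partition. If
$\chi\in C_0^\infty(Q_s)$, this is Lemma~\ref{lem:boundary}.

If $\chi\in C_0^\infty(\Omega)$, then \eqref{eq:loc} holds for every
$u\in C_0^1(\R^2,\C^2)$. The choices $u=(0,\varphi)$ and $u=(\bar\varphi,0)$ give
\eqref{eq:weak} with $c=1$ for $w=\chi v_1$ and $w=\chi\bar v_2$, respectively,
both extended by zero. By Lemma~\ref{lem:plane}, $\chi v$ is in $H^1$. It has
compact support in $\Omega$, so it belongs to $\Dom{D}$.

Thus $\Dom{D^*}\subset\Dom{D}$. Since $D$ is symmetric by \eqref{eq:sym}, we
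conclude that $D=D^*$.
\end{proof}

\begin{remark}
The derivatives $g''$ and $B'$ enter only through their suprema. The same proof
therefore applies when $\Bound$ is $C^{1,1}$ and $\eta$ is Lipschitz. The only
change is that the test spinors $u$ in \eqref{eq:loc} are Lipschitz instead of
$C^1$.
\end{remark}

\end{document}
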